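\documentclass[12pt,oneside]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,array}
\usepackage[a4paper]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Ha}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\integer}[1]{{\mathcal O}_{#1}}
\newcommand{\unitpos}[1]{{\mathcal O}_{#1}^{*,+}}
\newcommand{\lckrk}[1]{\mathrm r_{#1}}
\newcommand{\lck}{\textup{\textsc{lck}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
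\DeclareMathOperator{\Heis}{Heis}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{lm}[te]{Lemma}
\newtheorem*{te*}{Theorem}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\newtheorem{re}[te]{Remark}
\newtheorem{ex}[te]{Example}

\begin{document}

\title[Locally homogeneous LCK manifolds and their rank]{Locally homogeneous locally conformal K\"ahler manifolds and their rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parton and Vuletescu proved that the rank of a locally conformal K\"ahler Oeljeklaus-Toma manifold is $b_1$ or $b_1/2$. We prove this alternative for every compact locally conformal K\"ahler manifold, not of K\"ahler or Vaisman type, which is locally homogeneous or is a solvmanifold with a left-invariant complex structure. We do so by classifying these manifolds up to finite covers. Besides Oeljeklaus-Toma manifolds and Inoue surfaces there is exactly one further family. It comes from quadratic extensions of totally real fields, exists in every even complex dimension, and appears to be new.
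\end{abstract}

\maketitle

\section{Introduction}

A compact complex manifold without K\"ahler metrics may still have a K\"ahler metric on its universal cover which the deck group multiplies by constants. It is then called \emph{locally conformal K\"ahler} (\lck). The constants form a subgroup of $\R^+$, whose rank $\lckrk{M}\le b_1(M)$ was introduced in \cite{GOPP}. On a manifold of Vaisman type the rank is not constrained: the Lee classes fill an open half-space of $H^1(M,\R)$ \cite{Ts,OV}, so every value from $1$ to $b_1$ occurs.

The manifolds of Oeljeklaus and Toma \cite{OT} behave very differently. For number fields with one complex place, Parton and Vuletescu \cite{PV} showed that the rank is $b_1$ or $b_1/2$. It is now known that no other Oeljeklaus-Toma manifold is \lck\ (the last cases were settled in \cite{DV}, after work of Vuletescu and Dubickas), and that the Lee class is unique \cite{IO}.

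Oeljeklaus-Toma manifolds are solvmanifolds \cite{Kas}. Together with the Inoue surfaces \cite{In,Tr}, they have been the only known \lck\ solvmanifolds which are not of K\"ahler or Vaisman type, and it is natural to ask whether there are others. This was answered for nilmanifolds \cite{Sa}, for surfaces \cite{Be,HK}, and for almost abelian groups \cite{AO}. The closest result to ours is due to Kanda \cite{Kan}. He treats left-invariant structures on the groups $\R^m\ltimes\R^l$ when $m\le2$, or when $\R^l+J\R^l$ is the whole Lie algebra, and finds only the groups of Oeljeklaus-Toma manifolds.

In this paper we answer the question for all solvable groups and all \lck\ metrics, and also for all locally homogeneous \lck\ metrics, with no assumption on the group. There are other examples. They are attached to a totally real field $E$ and a quadratic extension $F$ with exactly two real embeddings, and we denote them by $M(F/E,U)$. Our main result is the following.

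\begin{te*}
Let $M$ be a compact complex manifold which admits neither K\"ahler nor Vaisman metrics. Assume that
\begin{enumerate}
\item[(a)] $M$ has a locally homogeneous \lck\ metric, or
\item[(b)] $M$ is a solvmanifold with a left-invariant complex structure, and has an \lck\ metric, invariant or not.
\end{enumerate}
Then a finite unramified cover of $M$ is an Oeljeklaus-Toma manifold with one complex place, an Inoue surface $S^+$ with real parameter, or a manifold $M(F/E,U)$. All \lck\ metrics on $M$ have the same Lee class, and their rank is either $b_1(M)$ or $b_1(M)/2$.
\end{te*}

By the first paragraph, the Vaisman case has to be excluded. For Vaisman solvmanifolds we refer to \cite{Go}.

The paper is organized as follows. Section~\ref{secdef} fixes the notation. In Section~\ref{seclee} we use the Lee form to split the universal cover, and we reduce (b) to (a); both arguments start from recent positivity results of Gentili and Otiman \cite{GO}. Section~\ref{secnew} constructs the manifolds $M(F/E,U)$. In Section~\ref{secgroup} we determine the automorphism group of the universal cover. Section~\ref{secrank} completes the proof and gives examples. The results from Lie theory that we use are stated in Section~\ref{background}, and are referred to as (B1)--(B6).

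\section{\textsc{lck}-presentations and local homogeneity}\label{secdef}

Throughout, $M$ is a compact connected complex manifold of dimension $n\ge2$, and $K$ is its universal cover. We identify a Hermitian metric with its fundamental form $\Omega$. The metric is \lck\ if $d\Omega=\omega\wedge\Omega$ for a closed 1-form $\omega$, the \emph{Lee form}. It is \emph{strict} if $\omega$ is not exact, and \emph{Vaisman} if $\omega$ is parallel and non-zero.

On $K$ we write $\omega=-df$, so that $\Omega_K=e^f\Omega$ is K\"ahler. Let $\Aut(K,\Omega)$ be the group of biholomorphisms preserving $\Omega$. An element $g$ of this group multiplies $\Omega_K$ by $e^{\chi(g)}$, where $\chi(g)=f\circ g-f$ is a constant. Thus $(K,\pi_1(M))$ is an \lck-presentation in the sense of \cite{PV}.

\begin{de}
The \emph{rank} $\lckrk{M}$ is the rank of the group $\chi(\pi_1(M))$. The metric is \emph{locally homogeneous} if $\Aut(K,\Omega)$ is transitive on $K$.
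\end{de}

The rank depends only on the Lee class $[\omega]$, and does not change in finite covers. For a locally homogeneous metric, we denote by $G$ the identity component of $\Aut(K,\Omega)$. It has finite index, the stabilizer $H\subset G$ of a point is compact and connected, and $\Gamma=\pi_1(M)\cap G$ is a cocompact lattice in $G$. Lie algebras are denoted by gothic letters, and the differential of $\chi$ is again denoted by $\chi$.

\begin{re}\label{average}
A \emph{solvmanifold} is a quotient $\Gamma\backslash L$ of a simply connected solvable Lie group by a lattice. Suppose that it has a left-invariant complex structure and an \lck\ metric whose Lee class contains a left-invariant form. After a conformal change this form is the Lee form. Averaging the coefficients of $\Omega$ in a left-invariant frame then gives a left-invariant \lck\ metric with the same Lee form \cite{Be}.
\end{re}

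\section{The Lee form}\label{seclee}

Let $\Omega$ be a strict \lck\ metric, and let $d^c=\sqrt{-1}(\bar\partial-\partial)$. The $(1,1)$-forms
\[
\alpha=dd^cf,\qquad \tau=df\wedge d^cf\ge0
\]
descend to $M$, where $\alpha$ is exact. If $\Psi$ is a closed $2k$-form and $t=n-k\ge1$, Stokes' theorem for $d^cf\wedge\Psi\wedge\Omega^{t-1}$ gives
\begin{equation}\label{stokes}
\int_M\alpha\wedge\Psi\wedge\Omega^{t-1}=(t-1)\int_M\tau\wedge\Psi\wedge\Omega^{t-1}.
\end{equation}
Gentili and Otiman proved that $\alpha\ge0$ at some point of $M$ \cite[Proposition~6.1]{GO}, and that $\alpha+dd^c\varphi$ is a positive current for some real distribution $\varphi$ on $M$ \cite[Theorem~1.1]{GO}.

\begin{te}\label{split}
Let $\Omega$ be a strict locally homogeneous \lck\ metric, and assume that $M$ has no Vaisman metric. Then $K=D\times W$ as a smooth manifold, where $D$ is a complex manifold and $(W,\Omega_W)$ is a real symplectic vector space, both of positive dimension, and:
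\begin{enumerate}
\item $f$ is a strictly plurisubharmonic function on $D$;
\item the complex structure at $(p,w)$ is $J_D\oplus J_p$, with $J_p$ independent of $w$;
\item $\Omega_K=\Omega_D+\Omega_W$, with $\Omega_D$ a form on $D$;
\item every element of $\Aut(K,\Omega)$ is the product of a map of $D$ and an affine map of $W$.
\end{enumerate}
\end{te}

\begin{proof}
We use repeatedly that an invariant exact form of top degree on $M$ is zero. By homogeneity $\alpha\ge0$ everywhere, with constant rank $k$ (compare \cite[Section~7]{GO}). We have $k<n$ because $\alpha^n$ is exact, and $k>0$ by \eqref{stokes} with $\Psi=1$. So $\cF=\ker\alpha$ is an invariant foliation whose leaves are complex, of dimension $t=n-k$. By \eqref{stokes} with $\Psi=\alpha^k$, either $t=1$ or $df|_\cF=0$. In both cases $\Omega$ is K\"ahler on the leaves.

\smallskip\noindent\emph{Step 1: the leaves are flat.}
We claim that $\alpha^k\wedge\Omega^j$ is exact for $0\le j<t$. This is clear if $t=1$. If $df|_\cF=0$, then $\tau\wedge\alpha^{k-1}=c\,\alpha^k$ for a constant $c$, and
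\[
d(d^cf\wedge\alpha^{k-1}\wedge\Omega^j)=(1-jc)\,\alpha^k\wedge\Omega^j .
\]
Taking $j=t$ gives $c=1/t$, and the claim follows.

Project the Chern connection of $\Omega$ orthogonally to the complex vector bundle $\cF$, and let $\Theta$ be the curvature of the resulting connection. Along the leaves, this is their Levi-Civita connection. The forms $\rho=\sqrt{-1}\tr\Theta$ and $\tr(\Theta\wedge\Theta)$ are closed and invariant. By the claim, on each leaf $\rho\wedge\Omega^{t-1}=0$ and, if $t\ge2$,
\[
\rho^2\wedge\Omega^{t-2}=0,\qquad\tr(\Theta\wedge\Theta)\wedge\Omega^{t-2}=0 .
\]
Since $\rho$ is primitive on the leaf, the first expression is a non-zero multiple of $|\rho|^2\Omega^t$, so the leaf is Ricci-flat. The second is then a non-zero multiple of $|\Theta|^2\Omega^t$. Thus the leaves are flat. Being complete, they are covered by $\C^t$.

\smallskip\noindent\emph{Step 2: the transverse complex structure is holonomy invariant.}
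On the universal cover of a leaf, the Bott connection trivializes the symplectic bundle $(TK/\cF,\alpha)$. So $J$ defines a map from $\C^t$ to the Siegel space of compatible complex structures on a fixed symplectic vector space. Integrability gives $\mathcal L_{Jv}J=J\mathcal L_vJ$, which says that this map is holomorphic. The Siegel space is a bounded domain, so the map is constant. Hence $J$ and the metric $g_\alpha=\alpha(\cdot,J\cdot)$ on $TK/\cF$ are Bott-parallel.

Suppose that $df|_\cF\ne0$. Then $t=1$, and $\alpha+\tau$ is an \lck\ metric with Lee form $-df$. The gradient of $f$ for this metric is the section $\xi$ of $\cF$ with $df(\xi)=1$ and $d^cf(\xi)=0$. It preserves $df$, $d^cf$ and $g_\alpha$, so it is a Killing gradient field, and therefore parallel. This makes $\alpha+\tau$ Vaisman, which is excluded. So $f$ is constant on the leaves.

\smallskip\noindent\emph{Step 3: orthogonal transport between leaves is affine.}
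Let $g_K$ be the K\"ahler metric. Work along the universal cover $\C^t$ of a leaf, and let $Y$ be a Bott-parallel section of $\cF^\perp$ there. By Step 2 it is bounded, and $JY$ is also Bott-parallel. Locally $Y$ extends to a projectable section of $\cF^\perp$, whose flow maps leaves to leaves. The tensor
\[
A_Y=(\mathcal L_Yg_K)|_\cF=-2g_K(\mathrm{II}(\cdot,\cdot),Y)
\]
is bounded on $\C^t$, by homogeneity. It is the derivative of a family of flat metrics, so it satisfies the linearized equation
\[
\partial_a\partial_bA_{cd}+\partial_c\partial_dA_{ab}-\partial_a\partial_dA_{cb}-\partial_c\partial_bA_{ad}=0 .
\]
So does $B=A_Y+\sqrt{-1}A_{JY}$, which has type $(2,0)$ because the second fundamental form $\mathrm{II}$ is complex bilinear. Taking $a,b$ antiholomorphic and $c,d$ holomorphic, we get $\partial_{\bar a}\partial_{\bar b}B_{cd}=0$. The coefficients of $B$ are thus bounded and biharmonic, hence constant. So $A_Y$ is parallel, and the flow of $Y$ preserves the flat connections of the leaves.

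\smallskip\noindent\emph{Step 4: the splitting.}
Let $Y_1,Y_2$ be as in Step 3, and let $\xi$ be the $\cF$-component of $[Y_1,Y_2]$. Both $[Y_1,Y_2]$ and its $\cF^\perp$-component preserve the flat connections, so $\xi$ is an affine vector field on $\C^t$. It is tensorial in $Y_1,Y_2$, hence bounded, hence constant. For $v$ tangent to $\cF$, the equation $d\Omega_K(v,Y_1,Y_2)=0$ reads
\[
v\cdot\Omega_K(Y_1,Y_2)=\Omega_K(\xi,v).
\]
The bounded function $\Omega_K(Y_1,Y_2)$ on $\C^t$ is therefore affine. So it is constant, and $\xi=0$.

Thus $\cF^\perp$ is integrable. Consider the invariant metric given by $\Omega$ on $\cF$ and by $\alpha$ on $\cF^\perp$. It is complete, and by Step 2 the leaves of $\cF^\perp$ are totally geodesic for it. By (B1), $K=D\times W$, where $D$ is a leaf of $\cF^\perp$ and $W$ is a leaf of $\cF$. By Step 3, the affine structure of the Euclidean space $\{p\}\times W$ does not depend on $p$. We have just seen that $\Omega_K|_{\cF^\perp}$ does not depend on $w$, and $\Omega_K|_\cF$ does not depend on $p$ because $\Omega_K$ is closed. The four assertions follow.
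\end{proof}

A solvmanifold can have classes in $H^1$ with no left-invariant representative, so Remark~\ref{average} is not enough for the next statement.

\begin{te}\label{solv}
Let $M=\Gamma\backslash L$ be a solvmanifold with a left-invariant complex structure. If $M$ has a strict \lck\ metric, then it has a left-invariant strict \lck\ metric.
\end{te}

\begin{proof}
Let $N$ be the nilradical of $L$. By (B4), $\Gamma\cap N$ is a lattice in $N$, and $\mathbb T=N\Gamma\backslash L$ is a torus. If $\chi$ vanishes on $\Gamma\cap N$, it extends to a character of $L/N$, and Remark~\ref{average} applies. Assume that it does not. Then (B6) gives a 1-form $\eta$ on $M$ with
\begin{equation}\label{exact}
\Omega=d\eta+df\wedge\eta .
\end{equation}

We write forms and currents in a left-invariant frame. For a finite set of characters of $\mathbb T$ which is stable under inversion and contains $1$, let $\Pi$ be the orthogonal projection onto their span, applied to each coefficient. It commutes with left-invariant vector fields, hence with $d$ and $d^c$. Since $\chi$ extends to $N\Gamma$, the Lee class has a representative with coefficients in $C^\infty(\mathbb T)$, and this representative is the limit of its projections. The classes of closed forms with trigonometric polynomial coefficients form a linear, hence closed, subspace of $H^1(M,\R)$. So after a conformal change we may assume that $df=\Pi\,df$ for some $\Pi$.

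Let $df_0$ be the constant term of $df$. It is closed and left-invariant, and $\alpha_0=dd^cf_0$ is the mean value of the positive current $\Xi=\alpha+dd^c\varphi$. So $\alpha_0\ge0$. Let $k<n$ be its rank, $t=n-k$, and $\cF=\ker\alpha_0$. For a left-invariant section $v$ of $\cF$, the positive measure $\Xi(v,Jv)$ has mass zero, so $\iota_v\Xi=0$. Applying $\Pi$, we get $\iota_v(\alpha+dd^c\Pi\varphi)=0$. After the conformal change which replaces $f$ by $f+\Pi\varphi$, we therefore have $\cF\subset\ker\alpha$.

If $t=1$ and $df_0|_\cF\ne0$, then $\alpha_0+df_0\wedge d^cf_0$ is the required metric. In the other cases we claim that $\int_M\tau\wedge\alpha_0^k\wedge\Omega^{t-1}=0$. For $t\ge2$ this is \eqref{stokes} with $\Psi=\alpha_0^k$. For $t=1$ and $df_0|_\cF=0$, the $(2n-1)$-form $\alpha\wedge d^cf_0\wedge\alpha_0^{n-2}$ is annihilated by $\cF$, so it is zero, and
\[
\tau\wedge\alpha_0^{n-1}=d(\tau\wedge d^cf_0\wedge\alpha_0^{n-2}).
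\]
The claim gives $df|_\cF=0$, that is, $df\wedge\alpha_0^k=0$. By \eqref{exact}, which holds in the whole conformal class, the volume form $\alpha_0^k\wedge\Omega^t=\alpha_0^k\wedge(d\eta)^t$ is exact. This is absurd.
\end{proof}

\section{Manifolds associated to quadratic extensions}\label{secnew}

For a number field $F$, let $\integer F$ be its ring of integers and $\unitpos F$ its group of totally positive units. If $F$ has $s\ge1$ real embeddings and one pair of complex ones, and $U\subset\unitpos F$ has finite index, we have the Oeljeklaus-Toma manifold
\[
M(F,U)=(\integer F\rtimes U)\backslash(\Ha^s\times\C).
\]
Here $\integer F$ acts by translations and $U$ by multiplications, through the embeddings. This is a solvmanifold with $b_1=s$ and with a left-invariant strict \lck\ metric \cite{OT,Kas}.

We now describe the second family. On $\C^{2s}$, with coordinates $(z_j,w_j)_{1\le j\le s}$, put
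\[
h_1=\Im z_1,\qquad h_j=w_j+\bar w_j-|z_j|^2\quad(j\ge2).
\]
The domain $K_s=\{h_1>0,\dots,h_s>0\}$ is the product of $\Ha\times\C$ and $s-1$ copies of the ball $\mathbb B^2$. Let $N_s$ be the group of maps
\[
(z_j,w_j)\mapsto(z_j+a_j,\;w_j+a_j'z_j+b_j),
\]
where $a_1,a_1',b_1$ are real, while $a_j'=\bar a_j$ and $b_j+\bar b_j=|a_j|^2$ for $j\ge2$. It is a product of $s$ three-dimensional Heisenberg groups, and it is simply transitive on the fibres of $h=(h_1,\dots,h_s)\colon K_s\to(\R^+)^s$. It is normalized by the group $C_s$ of maps
\begin{equation}\label{diag}
(z_j,w_j)\mapsto(c_jz_j,\;c_jc_j'w_j),
\end{equation}
where $c_1,c_1'>0$, $c_j'=\bar c_j$ for $j\ge2$, and $\prod_jc_jc_j'=1$. The quotients of $K_1$ by the lattices of $N_1\rtimes C_1$ are the \emph{Inoue surfaces $S^+$ with real parameter} \cite{In,Wa}. They have $b_1=1$.

Let $E$ be a totally real field of degree $s$, and let $F$ be a quadratic extension of $E$ with exactly two real embeddings. Write $a\mapsto a'$ for the non-trivial automorphism of $F/E$. Choose extensions $\sigma_1,\dots,\sigma_s$ to $F$ of the embeddings of $E$, with $\sigma_1$ real. Then $\sigma_j(a')=\overline{\sigma_j(a)}$ for $j\ge2$. For $a,b\in F$ with $b+b'=aa'$, let $T_{a,b}\in N_s$ be given by $a_j=\sigma_j(a)$, $a'_j=\sigma_j(a')$, $b_j=\sigma_j(b)$. For $u\in\unitpos F$, let $R_u\in C_s$ be given by $c_j=\sigma_j(u)$, $c_j'=\sigma_j(u')$. One checks that
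\[
T_{a,b}T_{c,d}=T_{a+c,\,b+d+a'c},\qquad R_uT_{a,b}R_u^{-1}=T_{ua,\,uu'b}.
\]
So the $T_{a,b}$ with $a,b\in\integer F$ form a group $\cN_F$, normalized by $\unitpos F$.

\begin{de}
For $U\subset\unitpos F$ of finite index, we put
\[
M(F/E,U)=(\cN_F\rtimes U)\backslash K_s .
\]
The choice of the $\sigma_j$ is understood.
\end{de}

\begin{te}\label{new}
The space $M=M(F/E,U)$ is a solvmanifold of complex dimension $2s$, with a left-invariant \lck\ structure whose K\"ahler potential is
\[
\phi=\frac{(\Im w_1)^2}{h_1}+\frac1{h_1h_2^2\cdots h_s^2}.
\]
Moreover $\lckrk M=b_1(M)=s$.
\end{te}

\begin{proof}
The group $\cN_F$ is discrete in $N_s$. It is cocompact, since it contains $T_{2a,2aa'}$ and $T_{0,a-a'}$ for all $a\in\integer F$. The map \eqref{diag} multiplies $h$ by $(c_1,|c_2|^2,\dots,|c_s|^2)$. For $R_u$, these are the absolute values of $u$ at all infinite places but one. By Dirichlet's theorem, $U$ is mapped isomorphically onto a lattice of $(\R^+)^s$. Choosing logarithms of a basis of $U$, we find a subgroup $\R^s\subset C_s$ in which $U$ is a lattice. Then $N_s\rtimes\R^s$ is simply transitive on $K_s$, and $\cN_F\rtimes U$ is a lattice in it.

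Let $\phi_1,\phi_2$ be the two terms of $\phi$. The first is a convex function of $(\Im z_1,\Im w_1)$, so it is plurisubharmonic, strictly in the direction of $w_1$. The second does not depend on $w_1$, and it is strictly plurisubharmonic on $\Ha\times(\mathbb B^2)^{s-1}$ because its logarithm is. Hence $dd^c\phi>0$.

An element of $N_s$ fixes $\phi_2$ and adds to $\phi_1$ the pluriharmonic function $2a_1'\Im w_1+a_1'^2\Im z_1$. An element of $C_s$ multiplies $\phi_1$ by $c_1c_1'^2$, and $\phi_2$ by
\[
c_1^{-1}\prod_{j\ge2}|c_j|^{-4}=c_1^{-1}(c_1c_1')^2=c_1c_1'^2 .
\]
So $\phi_2^{-1}dd^c\phi$ is an \lck\ metric invariant under $N_s\rtimes C_s$.

The dilation factor of $R_u$ is $\sigma_1(uu'^2)$. If it is $1$, then $uu'^2=1=u'u^2$, so $u^3=1$ and $u=1$. Thus $\lckrk M=s$. Finally, a homomorphism $\pi_1(M)\to\R$ induces a $U$-invariant linear form on $N_s/[N_s,N_s]=F\otimes\R$, so it vanishes on $\cN_F$. Hence $b_1(M)=s$.
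\end{proof}

\begin{re}
For $s=1$ this is the construction of Inoue \cite{In}, with the metric of Tricerri \cite{Tr}. Other higher-dimensional analogues of $S^+$ were built in \cite{MO,Pe}; to our knowledge, none of them has been shown to be \lck. The group $\cN_F\rtimes U$ is not virtually metabelian, so no finite cover of $M(F/E,U)$ is homotopy equivalent or bimeromorphic to an Oeljeklaus-Toma manifold.
\end{re}

\section{The automorphism group of the K\"ahler cover}\label{secgroup}

In this section $M$ is as in Theorem~\ref{split}. We replace $\Omega_K$ by $dd^ce^f+\Omega_W$. This keeps the Lee form and the splitting, and can only enlarge $\Aut(K,\Omega)$. The translations of $W$ are automorphisms, so
\[
G=Q\ltimes W,
\]
where $Q$ is the stabilizer of $D\times\{0\}$. An element $q\in Q$ acts linearly on $W$, and multiplies $\Omega_W$ by $e^{\chi(q)}$. We fix a base point $(o,0)$, with stabilizer $H\subset Q$. Let $N\supset W$ be the nilradical of $G$. For $\xi\in\fq$ and $w\in W$ we write $\xi w=[\xi,w]$.

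\begin{lm}\label{roots}
There is a subgroup $S\subset Q$, simply transitive on $D$ and acting on $\fg$ with real eigenvalues, with the following properties.
\begin{enumerate}
\item The algebra $\fs$ contains $[\fq,\rad\fq]$, and has a root decomposition as in \textup{(B3)}, with data $\fa$ and $\lambda_i,Z_i,e_i$, $1\le i\le s$.
\item We have $W=W^0\oplus\bigoplus_i(W_i^-\oplus W_i^+)$, where $\fa$ acts on $W^0$ by $\chi/2$ and on $W_i^\pm$ by $(\chi\pm\lambda_i)/2$. Moreover $JW^0=W^0$, $JW_i^-=W_i^+$, and $Jw=e_iw$ for $w\in W_i^-$.
\item We have $\chi(Z_i)<0$ for all $i$.
\item The element $Z=\sum Z_i$ centralizes $\fh$, so its eigenvalues on $\fq$ lie in $\{0,\frac12,1\}$. The sum $\fq_+$ of the eigenspaces for $\frac12$ and $1$ is contained in $\fn$.
\end{enumerate}
\end{lm}

\begin{proof}
The idea is to place $K$ under a homogeneous bounded domain. On $\hat D=K\times\R\times\R^+$, with coordinates $(p,w,x,y)$, put $\beta=dx+\frac12\Omega_W(w,dw)$. Declare $\beta+\sqrt{-1}\,dy$ and the $(1,0)$-forms of $K$ to be of type $(1,0)$. This structure is integrable, because $d\beta=\Omega_W$ has type $(1,1)$. We have $d^cy=-\beta$, and
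\[
dd^c(f-\log y)=\alpha+y^{-1}\Omega_W+y^{-2}\beta\wedge dy
\]
is a K\"ahler form. The Heisenberg group $\Heis(W)$ acts on $(w,x)$, preserving $\beta$. Let $q\in Q$ act by $(qp,e^{-\chi(q)/2}qw,x,y)$, and let $r\in\R$ act by $(p,e^{r/2}w,e^rx,e^ry)$. We obtain a transitive group of biholomorphisms
\[
\hat G=(Q\times\R)\ltimes\Heis(W)
\]
which preserves $d^c(f-\log y)$. So the K\"ahler form has a bounded primitive. By Stokes' theorem, $\hat D$ contains no compact complex submanifold of positive dimension, and no holomorphically and isometrically immersed $\C$. By (B2), $\hat D$ is a homogeneous bounded domain.

Let $G'$ be the identity component of the Zariski closure of $\hat G$ in $\Aut(\hat D)^0$. We claim that $G'=\hat G$. By (B2), $G'$ normalizes $\hat\fg$ and acts trivially on its abelianization. The derivatives of $f$ and $\log y$ along the vector fields of $\hat\fg$ are constants, given by characters of $\hat\fg$. Hence $G'$ preserves $df$ and $d\log y$. The stabilizer of $(o,0,0,1)$ in $G'$, which is connected, thus preserves $f$, $y$, $\beta$ and $\Omega_K=dd^ce^f+d\beta$. So it acts through $H$ on the leaf space $K$ of $\ker\Omega_K$. An element of the stabilizer which acts trivially on $K$ preserves $y$ and $dx$, so it is the identity. The stabilizer is therefore $H$, and the claim follows.

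By (B2), $\hat G$ has a simply transitive triangular subgroup whose Lie algebra contains $[\hat\fg,\rad\hat\fg]$. Let $S$ be its intersection with $Q$. Any element of $\hat G$ which maps a point of $D\times\{(0,0,1)\}$ into this submanifold lies in $Q$, so $S$ is simply transitive on $D$. Then $\hat S=(S\times\R)\ltimes\Heis(W)$ is simply transitive on $\hat D$, with real adjoint eigenvalues, and (B3) applies to it.

The centre of $\Heis(W)$ is normal in $\hat S$, so it is tangent to a root vector, and $J$ maps this vector into the Lie algebra of the factor $\R$. So the root is one of the basic ones; call it $\lambda_0$. Then $Z_0$ generates the factor $\R$, and its eigenspaces for $0,\frac12,1$ are $\fs\oplus\R Z_0$, $W$ and $\R e_0$. As there is no negative eigenvalue, we may put the index $0$ first. Now $W$ is the sum of the root spaces of $\lambda_0/2$ and $(\lambda_0\pm\lambda_i)/2$. The algebra $\fs$, which is the centralizer of $Z_0$ and $e_0$, is spanned by $Z_1,\dots,Z_s$ and the root spaces not involving $\lambda_0$. The actions of $\fs$ on $W$ in $\fg$ and in $\hat\fg$ differ by $\chi/2$. This proves (1) and (2).

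The orbit of $o$ under $\exp(\R Z_i+\R e_i)$ is a copy of $\Ha$ with the usual affine action. On it $f=\chi(Z_i)\log\Im z+\text{const}$ is strictly subharmonic, which gives (3).

The linear form $d^cf=-\chi\circ J$ on $\fs$ vanishes on $\fa$ and on all root spaces except the $\R e_i$. Hence $\alpha(Z,\xi)=-d^cf([Z,\xi])=-d^cf(\xi)$ for $\xi\in\fs$. So the tangent vector defined by $Z$ at $o$ is fixed by $H$, that is, $[Z,\fh]\subset\fh$. A one-parameter group of automorphisms of a compact group has imaginary infinitesimal eigenvalues, and is semisimple. Thus $[Z,\fh]=0$. Finally, $\fg/\fn$ is a reductive quotient of $\fq$, so $Z$ has trace zero on it, and $\fq_+\subset\fn$.
\end{proof}

We now use the lattice. Since $K\simeq S\ltimes W$ is contractible, $H$ is a maximal compact subgroup of $G$. As the action is effective, $G$ has no non-trivial compact normal subgroup. By (B4), $\Gamma\cap N$ is a lattice in $N$, and it gives $\fn$ a rational structure. Let $\mathbf G\subset GL(\fn_\C)$ be the Zariski closure of $\Ad\Gamma$. It is defined over $\Q$, and by (B5) its Lie algebra contains $\ad(\fs\ltimes W)$. On a rational $\Gamma$-invariant subquotient of $\fn$, the group $\Gamma$ preserves a lattice, so $\mathbf G$ acts with determinant $\pm1$. Therefore
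\begin{equation}\label{trace}
\text{$\fa$ has trace zero on each rational $\Gamma$-invariant subquotient of $\fn$.}
\end{equation}
The next Lemma is the key point.

\begin{lm}\label{rankone}
Let $\xi\in\fs\ltimes W$ act nilpotently on $\fn$, and assume that $(\ad\xi)^2$ has rank at most one on $\fn$. Then $(\ad\xi)^2\fq_+=0$.
\end{lm}

\begin{proof}
Let $\mathcal X$ be the set of nilpotent $X\in\operatorname{Lie}\mathbf G$ such that $X^2$ has rank at most one. The group $\mathbf G$ preserves $W_\C$ and the line spanned by $\Omega_W$, so each $X\in\mathcal X$ restricts to an element of $\mathfrak{sp}(W_\C)$. The form $\Omega_W(X^2w,w')=-\Omega_W(Xw,Xw')$ is alternating, so its rank is even. Hence $X^2W=0$.

The set $\mathcal X$ is stable under $\Gamma$ and under the field automorphisms of $\C$. So $\bigcap_{X\in\mathcal X}\ker X^2$ is the complexification of a rational $\Gamma$-invariant subspace $\fk\supset W$. The eigenvalues of $Z$ on $\fn/\fk$ are non-negative, so they vanish by \eqref{trace}. Thus $\fq_+\subset\fk$.
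\end{proof}

Let $\fu_i\subset\fs$ be the root space of $\lambda_i/2$. Put
\[
\fu=\bigoplus\fu_i,\quad\fv=\bigoplus\R e_i,\quad W^\pm=\bigoplus W_i^\pm,\quad m_i=\dim W_i^\pm,\quad A=\exp\fa .
\]

\begin{lm}\label{balls}
We have $\fs=\fa\oplus\fu\oplus\fv$, $\fn=\fu\oplus\fv\oplus W$, and $G=N\rtimes(A\times H)$.
\end{lm}

\begin{proof}
Suppose that $\xi\ne0$ is a root vector for $(\lambda_i-\lambda_l)/2$, where $i<l$. Then $(\ad\xi)^2$ shifts weights by $\lambda_i-\lambda_l$, so it kills $W$. By Lemma~\ref{roots}(1), the non-zero weight spaces of $\fa$ in $\fn\cap\fq$ lie in $\fs$. Among $0$ and the roots of $\fs$, the only pair differing by $\lambda_i-\lambda_l$ is $\lambda_l,\lambda_i$. So $(\ad\xi)^2$ has rank at most one on $\fn$. But $(\ad\xi)^2e_l=[J\xi,\xi]\ne0$, against Lemma~\ref{rankone}. So no root $(\lambda_i\pm\lambda_l)/2$ occurs, and this is the first assertion.

The centralizer of $Z$ in $\fq$ is now $\fa\oplus\fh$, with connected group $AH$. It preserves $\fv$, and $H$ fixes $e=\sum e_i$ because $Je=Z$. So $AH$ preserves the open orthant $Ae\subset\fv$, and acts diagonally on $\fv$. The kernel of this action is $H$. Thus $A$ normalizes $H$, and having real eigenvalues it centralizes $H$. Finally, $A\times H$ acts faithfully and by semisimple maps on $\fu\oplus\fv\oplus W\subset\fn$, so this inclusion is an equality.
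\end{proof}

Looking at the weights, the only brackets in $\fn$ which can be non-zero are
\[
[\fu_i,\fu_i]\subset\R e_i,\qquad\fu_iW_i^-\subset W^0,\qquad\fu_iW^0\subset W_i^+,\qquad e_iW_i^-=W_i^+ .
\]
The first is a non-degenerate form on $\fu_i$. Also, $\Omega_W$ pairs $W_i^-$ only with $W_i^+$, and $W^0$ only with itself.

\begin{lm}\label{twostep}
There is no index $i$ with $\fu_i\ne0$ and $m_i>0$. In particular $\fu W=0$.
\end{lm}

\begin{proof}
Suppose that the set $I$ of such indices is non-empty. Put $\fn^2=[\fn,\fn]$ and $\fn^3=[\fn,\fn^2]=\bigoplus_{i\in I}W_i^+$. By \eqref{trace}, $\sum_{i\in I}m_i(\chi+\lambda_i)=0$. Since $\chi(Z_l)\ne0$ for all $l$, every index is in $I$, and $\chi(Z)=-1$. So $Z$ acts on $W^-,W^0,W^+$ by $-1,-\frac12,0$. From \eqref{trace} for $\fn^2/\fn^3\simeq\fv\oplus\fu W^-$ we get $\dim\fu W^-=2s$.

For $\eta,\eta'\in\fu$ and $w\in W$ we have
\begin{equation}\label{sympl}
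\Omega_W([\eta,\eta']w,w)=2\,\Omega_W(\eta w,\eta'w).
\end{equation}
Take $w=\sum w_i$ with $0\ne w_i\in W_i^-$. Since $\Omega_W(e_iw_i,w_i)\neq0$, the left side is a non-degenerate form on $\fu$. So $\eta\mapsto\eta w$ is injective, and $\dim\fu\le2s$. As each $\fu_i$ is non-zero and even-dimensional, $\dim\fu=2s$. The trace of $Z$ on $\fn$ is now
\[
0=2s-\tfrac12\dim W^0-\sum m_i\le s-\sum m_i ,
\]
so all $m_i$ equal $1$.

Let $\xi=\eta+w_1$ with $0\ne\eta\in\fu_1$. The image of $(\ad\xi)^2$ on $\fn$ lies in $[\xi,\fn^2]\subset W_1^+$, which is a line. For $\eta'=J\eta$ we have $(\ad\xi)^2\eta'=-[\eta,\eta']w_1-\eta\eta'w_1$, and \eqref{sympl} gives
\[
\Omega_W((\ad\xi)^2\eta',w_1)=-3\,\Omega_W(\eta w_1,\eta'w_1)\ne0 .
\]
This contradicts Lemma~\ref{rankone}.
\end{proof}

The image $\Lambda$ of $\Gamma$ in $A\times H$ is a lattice. Passing to a finite index subgroup of $\Gamma$, normal in $\pi_1(M)$, we may assume that $\Lambda\simeq\Z^s$ projects isomorphically onto a lattice of $A$. It acts rationally on $P=\fn/[\fn,\fn]$, and diagonally on $P_\C$. By a \emph{character of $P$} we mean one of the characters $\mu\colon\Lambda\to\C^*$ occurring in $P_\C$. Then $\log|\mu|$ determines a weight of $\fa$. The group $\Aut(\C)$ permutes the characters of $P$ and their eigenspaces; we call its orbits \emph{Galois orbits}. The sum of the eigenspaces over a Galois orbit is rational, so \eqref{trace} applies to it.

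\begin{te}\label{models}
The characters of $P$ have multiplicity one, and form a single Galois orbit. Moreover, one of the following holds.
\begin{enumerate}
\item[(I)] $K=\Ha^s\times\C$, the group $N=\R^s\times\C$ acts by translations, and $A\times H$ acts by diagonal linear maps.
\item[(II)] $K=K_s$, $N=N_s$ and $A\times H\subset C_s$. The group $\Aut(\C)$ permutes the $s$ pairs of characters $\{c_j,c_j'\}$.
\end{enumerate}
\end{te}

\begin{proof}
Let $\epsilon_i$ be the character by which $\Lambda$ acts on $e_i$.

\smallskip\noindent\emph{Case 1: $\fn$ is abelian.}
Then $P=\fv\oplus W^0$. Since $Z$ is positive on $\fv$ and negative on $W^0$, each Galois orbit contains some $\epsilon_i$ and some character of $W$. So all multiplicities are one. If $\dim W\ge4$, the form $\Omega_W$ gives four distinct characters of $W$ with $\mu_1\mu_2=\mu_3\mu_4$. As in \cite{DV}, conjugate this relation so that $\mu_1$ becomes some $\epsilon_i$, and take logarithms of absolute values. Each term becomes $\chi/2$ or some $\lambda_l$, and no $\lambda_l$ is repeated. Evaluating at $Z$ shows that $\chi/2$ appears equally often on both sides. What remains is a non-trivial relation among the $\lambda_l$, which is impossible. So $\dim W=2$. The two characters of $W$ are complex conjugate, so there is a single orbit.

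\smallskip\noindent\emph{Case 2: $\fn$ is not abelian.}
Let $I=\{i:m_i>0\}$ and $I'=\{i:\fu_i\ne0\}$. These sets are disjoint by Lemma~\ref{twostep}. By \eqref{trace} for $[\fn,\fn]$,
\[
\sum_{i\in I}m_i(\chi+\lambda_i)+2\sum_{i\in I'}\lambda_i=0 .
\]
So $I\ne\emptyset$, and by Lemma~\ref{roots}(3) every index is in $I\cup I'$. The centre of $\fn$ is then $[\fn,\fn]\oplus W^0$, and \eqref{trace} gives $W^0=0$. Thus $P=\bigoplus P_i$, with $P_i=\R e_i\oplus W_i^-$ for $i\in I$ and $P_i=\fu_i$ for $i\in I'$. The spaces $\R e_i$, $W_i^-$, $\fu_i$ have distinct weights. The element $Z$ is negative on the $W_i^-$ and positive on the others, so every Galois orbit contains a character of $W^-$.

For $w\in W^-_{l,\C}$, the map $\ad w$ has rank at most one on $\fn_\C$. For $i\in I$, the vector $e_i$ is Galois conjugate to such a $w$, and $\ad e_i$ has rank $m_i$. So $m_i=1$. Now $\bigcup_iP_{i,\C}$ is exactly the set of vectors whose adjoint map has rank at most one, so $\Aut(\C)$ permutes the $P_{i,\C}$. Each of them is conjugate to one with $i\in I$, so all have dimension two.

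For $i\in I$, let $\nu_i$ be the character of $W_i^-$. The character of $W_i^+$ is $\epsilon_i\nu_i$, so $\epsilon_i\nu_i^2=e^\chi$. Suppose that $1,2\in I$, so that $\epsilon_1\nu_1^2=\epsilon_2\nu_2^2$. Apply an automorphism of $\C$ sending $\epsilon_1$ to some $\nu_l$. It sends $\nu_1$ to $\epsilon_l$, and $\epsilon_2,\nu_2$ to the two characters of some $P_j$ with $j\ne l$. Taking logarithms of absolute values, we find
\[
\tfrac12(\chi+3\lambda_l)\in\left\{\chi,\ \tfrac12(\chi+3\lambda_j),\ \tfrac32\lambda_j\right\}.
\]
So $\chi=3\lambda_l$, or $\lambda_l=\lambda_j$, or $\chi=3\lambda_j-3\lambda_l$. The second is false, and the others contradict Lemma~\ref{roots}(3). Hence, after renumbering, $I=\{1\}$. Every character of $P$ is then conjugate to $\nu_1$, which has multiplicity one.

\smallskip
In both cases, $\chi|_\fa$ is determined by \eqref{trace} for $\fn$. By Lemma~\ref{roots} and (B3), the Lie algebra $\fs\ltimes W$ and its complex structure then depend only on $s$. They are those of the group formed by the stated $N$ and the diagonal maps with positive entries, subject to $c_1\cdots c_sc_{s+1}^2=1$ in (I) and lying in $C_s$ in (II). This group is simply transitive on $\Ha^s\times\C$, respectively on $K_s$, which identifies $K$. The group $H$ acts on $K\simeq S\ltimes W$ by automorphisms. It fixes $\fa$ and the one-dimensional weight spaces, and rotates the two-dimensional ones. So it acts by diagonal maps of the stated form.
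\end{proof}

\section{The rank of locally homogeneous \textsc{lck} manifolds}\label{secrank}

The two results of this section prove the Theorem of the Introduction.

\begin{te}\label{class}
Let $M$ admit neither K\"ahler nor Vaisman metrics, and satisfy \textup{(a)} or \textup{(b)}. Then a finite unramified cover of $M$ is biholomorphic to a manifold $M(F,U)$, to an Inoue surface $S^+$ with real parameter, or to a manifold $M(F/E,U)$.
\end{te}

\begin{proof}
Every \lck\ metric on $M$ is strict. By Theorem~\ref{solv} we may assume (a), so Theorem~\ref{models} applies. In case (II) with $s=1$, the quotient $\Gamma\backslash K$ is an Inoue surface $S^+$ with real parameter. We exclude this case from now on.

As in \cite{Kan}, consider the algebra $F=\Q[\Lambda]\subset\operatorname{End}(P_\Q)$. By Theorem~\ref{models} it is a number field whose embeddings are the characters of $P$, and $P_\Q=Fv$ for any non-zero $v\in P_\Q$. In case (I), $F$ has $s$ real embeddings and two complex ones. In case (II), it has two real embeddings and $2s-2$ complex ones. In that case the involution $c_j\leftrightarrow c_j'$ commutes with $\Aut(\C)$, so it comes from an automorphism of $F$, whose fixed field $E$ is totally real. In both cases $\Lambda\subset\unitpos F$ has rank $s$, hence finite index.

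Choose $u\in\Lambda\setminus\{1\}$, with $u\in E$ in case (II); this is possible since $s\ge2$ there. The eigenvalues of $u$ on $P$ are the conjugates of $u$, and those on $[\fn,\fn]$ are conjugates of $u^2$. None equals $1$, so $\nu\mapsto\nu u\nu^{-1}u^{-1}$ is a bijection of $N$. After conjugating $\Gamma$ by an element of $N$, we may thus assume that $u\in\Gamma$. The same map is then a bijection of the group $N_\Q$ of rational points. For $\nu\lambda\in\Gamma$, with $\nu\in N$ and $\lambda\in\Lambda$, the commutator with $u$ is $\nu u\nu^{-1}u^{-1}\in\Gamma\cap N$. Hence $\nu\in N_\Q$, that is,
\[
\Gamma\subset N_\Q\rtimes\Lambda .
\]

Since $u$ and $u^2$ are not conjugate, the $u$-invariant complement of $[\fn,\fn]$ in $\fn$ is unique and rational. Identifying it with $P$, we have $\fn_\Q=Fv\oplus[Fv,Fv]$. Multiplying $v$ by an element of $F$, we make its real coordinates positive. A diagonal biholomorphism of $K$ then carries $v$ to the vector with all coordinates $1$; in case (II) it has the form \eqref{diag}, without the condition on the product. After conjugating by it, $N_\Q$ is the group of translations by $F$ in case (I), and the group of all $T_{a,b}$ in case (II).

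Let $\cN$ be $\integer F$ or $\cN_F$ accordingly. For an integer $m>0$, let $\delta$ be the diagonal map given by multiplication by $m\in F$. If $m$ is sufficiently divisible, then
\[
\delta\cN\delta^{-1}\subset\Gamma\subset(\delta^{-1}\cN\delta)\rtimes\Lambda,
\]
because $\Gamma$ is finitely generated. The second inclusion has finite index, so $U=\Gamma\cap\Lambda$ has finite index in $\Lambda$. Thus $\Gamma$ contains the lattice $\delta(\cN\rtimes U)\delta^{-1}$.
\end{proof}

\begin{te}\label{rank}
Let $M$ be as in Theorem~\ref{class}. All \lck\ metrics on $M$ have the same Lee class, and $\lckrk M$ is $b_1(M)$ or $b_1(M)/2$. The second value occurs exactly when $M$ is covered by some $M(F,U)$ with $F$ quadratic over a totally real field.
\end{te}

\begin{proof}
The cover $M'$ given by Theorem~\ref{class} is a quotient of a group $L=N\rtimes\R^s$, and $b_1(M')=s$. So every class in $H^1(M',\R)$ is left-invariant, and by Remark~\ref{average} every Lee class comes from a left-invariant structure $(\Omega,\omega)$. The Lie algebra of $L$ has the abelian ideal $W=\langle w,Jw\rangle$, contained in its derived algebra. Evaluating $d\Omega=\omega\wedge\Omega$ on $(\xi,w,Jw)$ gives
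\[
\omega(\xi)=-\tr(\ad\xi|_W).
\]
So the Lee class of $M'$ is unique, and hence so is that of $M$.

In case (II), Theorem~\ref{new} (or strictness, if $s=1$) gives $s=\lckrk M\le b_1(M)\le b_1(M')=s$.

In case (I), \cite[Theorem~5.4 and Remark~5.6]{PV} says that $\lckrk{M'}=s/2$ if $F$ is quadratic over a totally real field, and $\lckrk{M'}=s$ otherwise. It remains to show that $b_1(M)=s$. An element of $\pi_1(M)$ normalizes $N$ and $\Gamma$, so it induces an automorphism of $F=\Q[\Lambda]$. It acts complex linearly on $W=\C$, where $F$ acts by scalars, so this automorphism is trivial. Hence $\pi_1(M)$ acts trivially on $H^1(\Gamma\backslash K,\R)=\operatorname{Hom}(\Lambda,\R)$, and $b_1(M)=s$.
\end{proof}

\begin{re}
The first paragraph of this proof applies to every manifold listed in Theorem~\ref{class}. So none of them has an \lck\ metric with a positive automorphic potential, since the square of the potential would give a second Lee class. In particular none is Vaisman. None is K\"ahler either, since each carries a non-zero exact form $\alpha\ge0$. Thus every manifold in the list does occur.
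\end{re}

\begin{ex}
Let $E=\Q(\vartheta)$ be totally real of degree $s\ge2$, and let $q\in\Q$ lie between the two largest conjugates of $\vartheta$. Then $F=E(\sqrt{\vartheta-q})$ has exactly two real embeddings. This is \cite[Example~5.9]{PV} with a different position of $q$. So the manifolds $M(F/E,U)$ exist in every even dimension. For instance, $E=\Q(\sqrt2)$ and $F=\Q(\sqrt[4]2)$ give an \lck\ fourfold covered by $\Ha\times\C\times\mathbb B^2$, with $\lckrk M=b_1=2$.
\end{ex}

\begin{re}
The table lists all possibilities for a manifold of dimension $n$ as in Theorem~\ref{class}. Each row occurs in every indicated dimension, by \cite[Section~5]{PV} and Theorem~\ref{new}. We make no claim about complex structures on solvmanifolds which are not left-invariant.
\end{re}

\begin{small}
\begin{center}
\begin{tabular}{|m{.46\textwidth}|c|c|c|}
\hline
\textbf{Finite cover} & \textbf{Dimension} & $b_1(M)$ & $\lckrk M$\\ \hline
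$M(F,U)$, with $F$ not quadratic over a totally real field & any $n\ge2$ & $n-1$ & $n-1$\\ \hline
$M(F,U)$, with $F$ quadratic over a totally real field & $n$ odd & $n-1$ & $(n-1)/2$\\ \hline
$M(F/E,U)$, or an Inoue surface $S^+$ & $n$ even & $n/2$ & $n/2$\\ \hline
\end{tabular}
\end{center}
\end{small}

\section{Lie Theory background}\label{background}

\noindent\textbf{(B1)} Let a complete simply connected Riemannian manifold carry a totally geodesic foliation whose orthogonal distribution is integrable. Then it is diffeomorphic to a product, and the two foliations are the product foliations \cite{BH}.

\smallskip\noindent\textbf{(B2)} A homogeneous K\"ahler manifold is a holomorphic fibre bundle over a homogeneous bounded domain. The fibre, with the induced metric, is the product of a flat homogeneous K\"ahler manifold and a compact one \cite{DN}.

A homogeneous bounded domain $\hat D$ is contractible, and $\Aut(\hat D)^0$ is the identity component of a real linear algebraic group \cite{PS,Kny}. If $\hat G$ is the identity component of any real linear algebraic group, then $\hat G$ is the product of a maximal compact subgroup and a maximal connected triangular subgroup, with trivial intersection \cite{Vi}. The Lie algebra of the latter contains $[\hat\fg,\rad\hat\fg]$, which is an ideal of nilpotent matrices. So if $\hat G$ is transitive on a contractible manifold with compact stabilizers, the triangular subgroup is simply transitive. We also use Chevalley's theorem that a linear Lie algebra and its algebraic hull have the same derived algebra.

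\smallskip\noindent\textbf{(B3)} Let a solvable group with real adjoint eigenvalues act simply transitively on a K\"ahler manifold, preserving $J$ and a primitive of the K\"ahler form. Its Lie algebra $\fs$ is then a \emph{normal $j$-algebra}, and has the following structure \cite[Chapter~2]{PS}. There is an abelian complement $\fa$ to $[\fs,\fs]$ which acts diagonally, and a basis $(\lambda_i)$ of $\fa^*$, with dual basis $(Z_i)$, such that all roots on $[\fs,\fs]$ are among
\[
\lambda_i,\qquad\tfrac12\lambda_i,\qquad\tfrac12(\lambda_i\pm\lambda_l)\quad(i<l).
\]
The root space of $\lambda_i$ is a line $\R e_i$, with $Je_i=Z_i$. That of $\lambda_i/2$ is $J$-invariant. That of $(\lambda_i-\lambda_l)/2$ is mapped by $J$ onto that of $(\lambda_i+\lambda_l)/2$, and on it $J\xi=[e_l,\xi]$. For a non-zero $\xi$ in any of these root spaces, $[J\xi,\xi]$ is a positive multiple of $e_i$.

\smallskip\noindent\textbf{(B4)} Let $\Gamma$ be a lattice in a connected Lie group $G$ with no non-trivial compact connected normal subgroup. Then the nilradical $N$ is simply connected, $\Gamma\cap N$ is a lattice in $N$, and the image of $\Gamma$ is a lattice in $G/N$ \cite{Mo,Ge}. The set $\log(\Gamma\cap N)$ generates a lattice in $\fn$, and spans a rational form of $\fn$. Every homomorphism $\Gamma\cap N\to\R$ extends uniquely to $N$ \cite[Chapter~II]{Ra}.

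\smallskip\noindent\textbf{(B5)} Let $\Gamma$ be a lattice in $G$, and let $\pi$ be a finite-dimensional real representation of $G$. The Zariski closure of $\pi(\Gamma)$ contains $\pi(\exp\R\xi)$ whenever $d\pi(\xi)$ has real eigenvalues. This is Borel's density theorem in the form of \cite{Da}. Indeed, the closure is the stabilizer of a line $\ell$ in some representation. Every orbit of $\exp\R\xi$ in the projective space converges. By Poincar\'e recurrence on $G/\Gamma$, almost every line $g\ell$ is fixed, and by continuity so is $\ell$.

\smallskip\noindent\textbf{(B6)} A finitely generated nilpotent group has no cohomology with coefficients in a non-trivial one-dimensional representation \cite{MP}. By the Hochschild-Serre spectral sequence, the same holds for a group $\Gamma$ if the representation is non-trivial on a finitely generated nilpotent normal subgroup. A solvmanifold is aspherical, so its twisted de Rham complex, with differential $d+df\wedge$, is exact whenever $\chi$ is non-zero on $\Gamma\cap N$.

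\end{document}
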